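# Absence of Longitudinal Order and of First Order Transitions in the Random Field Heisenberg Thin Film

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

The spin-1/2 Heisenberg ferromagnet on a thin film in a bimodal longitudinal random field is treated without approximation. Effective field theory predicts a magnetized phase, first order transitions and tricritical points for this system. We prove that none of these occurs at positive temperature, for any thickness, surface coupling or field strength. The main result holds for every finite sample and every field configuration: any local perturbation of strength $\lambda$ changes the free energy per site by its linear term plus $O(|\lambda|^{1+\alpha})$, with an explicit $\alpha>0$. Consequently the layer magnetizations and the energy are Hölder continuous, boundary effects decay as a power of the sample size, and all translation covariant equilibrium states coincide. For the bulk and for ground states, we show that the longitudinal spontaneous magnetization never exceeds the transverse one.

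## 2 Introduction

A magnetic film lies between a plane and a bulk crystal, and its behavior depends on its thickness, its surface exchange and its disorder. For the bulk Heisenberg model in a bimodal random field, effective field theory (EFT) gives tricritical behavior [1]. Akıncı [2] applied the two spin cluster form of EFT to the spin-1/2 film. He obtained a phase with longitudinal magnetization, transitions which become first order at strong fields, and a special point where the critical lines of different thicknesses cross.

The general theorems on two dimensional systems do not decide whether these features belong to the model. The Mermin–Wagner theorem [3] excludes only transverse order, because the random field breaks the rotations that reverse the longitudinal component. The Imry–Ma rounding effect [4] was proved for classical systems by Aizenman and Wehr [5] and for quantum systems by Aizenman, Greenblatt and Lebowitz [6]. The quantum theorem requires either a field distribution without isolated point masses or monotonicity of the magnetizations in all fields. The bimodal distribution violates the first condition, and the Heisenberg interaction violates the second (see Sec. 4). That theorem also gives no rate and says nothing about latent heat.

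Sharper results exist for other models. For classical planar systems with Gaussian disorder, Dario, Harel and Peled [7] bounded the boundary effect on the averaged order parameter in a box of side $N$ by a multiple of $(\ln\ln N)^{-1/4}$. The classical plane rotator in two dimensions has a unique translation invariant state [8]. For the quantum XY model, Heeney, Lis, Ryan and Ueltschi [9] recently showed that translation invariant equilibrium states agree on certain observables when correlations decay exponentially. We know of no uniqueness theorem covering all temperatures for the planar quantum Heisenberg model, even at zero field.

The aim of this work is to exclude every first order transition in the film, with power law bounds and without any assumption on the statistics of the bounded field. We use the Lee–Yang property to show that the response of any local observable is controlled by transverse moments, to which a Mermin–Wagner estimate applies. Sec. 3 gives the model and the required estimates, Sec. 4 contains the theorems and their discussion, and Sec. 5 concludes.

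## 3 Model and Formulation

Let $\Lambda$ be a set of $n$ sites of the film $\mathbb Z^2\times\{1,\dots,L\}$. The Hamiltonian is

$$
\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}\left(\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y+\Delta\,\sigma_i^z\sigma_j^z\right)-\sum_iH_i\sigma_i^z, \tag{1}
$$

where $\sigma_i^a$ are Pauli matrices, the first sum runs over nearest neighbors, and

$$0\le J_{ij}\le J,\qquad |\Delta|\le1,\qquad |H_i|\le\bar H .$$

The model of Ref. [2] has $\Delta=1$, coupling $J_1$ within the two surfaces and $J_2$ elsewhere, and independent fields $H_i=\pm H_0$ of equal probability. We write $Z=\mathrm{Tr}\,e^{-\beta\mathcal H}$, $\rho=e^{-\beta\mathcal H}/Z$ and $\langle A\rangle=\mathrm{Tr}\,\rho A$, where $\beta=1/k_BT<\infty$.

A *local sum* of range $R$ is an operator $W=\sum_{i\in\Lambda}A_i$, where $A_i$ is Hermitian, $\|A_i\|\le1$, and $A_i$ acts on $X_i=\{j\in\Lambda:|j-i|_\infty\le R\}$. Put

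$$
\kappa=(2R+1)^3,\qquad \gamma=\min\Big\{\frac1\kappa,\ \frac1{16\beta JL}\Big\},\qquad \alpha=\frac\gamma5 . \tag{2}
$$

The letter $C$ denotes constants which depend only on $L$, $R$, $\beta J$ and $\beta\bar H$.

The nonlinear response to a Hermitian operator $V$ is

$$
\Psi(V)=\ln\mathrm{Tr}\,e^{-\beta\mathcal H+V}-\ln Z-\langle V\rangle .
$$

It is convex, is unchanged when a constant is added to $V$, and satisfies $0\le\Psi(V)\le2\|V\|$. With the relative entropy $D(\omega\|\rho)=\mathrm{Tr}\,\omega(\ln\omega-\ln\rho)$, the Gibbs variational principle gives, for every state $\omega$,

$$
\omega(V)-\langle V\rangle\le D(\omega\|\rho)+\Psi(V). \tag{3}
$$

The fields $H_i$ have both signs, so we take the Lee–Yang axis perpendicular to them. Let $|\pm\rangle$ be the eigenvectors of $\sigma^y$, with phases chosen so that $\sigma^x$ is real. An operator $B$ is called *LY* if

$$
\Big[\bigotimes_j\big(\langle+|+w_j\langle-|\big)\Big]\,B\,\Big[\bigotimes_j\big(|+\rangle+z_j|-\rangle\big)\Big]\ne0\qquad\text{whenever all }|z_j|,|w_j|<1 .
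$$

Asano's contraction lemma [10] states that if $a+bz+cw+dzw$ has no zero with $|z|,|w|<1$, then $a+d\zeta$ has none with $|\zeta|<1$. Applying it at every site, and letting $\zeta\to1$ with Hurwitz's theorem, gives two standard facts (see also [11]):

* **(F1)** A nonzero product or limit of LY operators is LY.
* **(F2)** If $B(t)$ is analytic and LY for $t$ in a connected open set, then $\mathrm{Tr}\,B(t)$ either has no zero there or vanishes identically.

The first lemma is essentially due to Suzuki and Fisher [12] and Dunlop [13]. We prove the form that we need.

**Lemma 1.** *The operator $e^{v\cdot\sigma}$, $v\in\mathbb C^3$, is LY if*

$$
\mathrm{Re}\,v^y\ge\big[(\mathrm{Im}\,v^x)^2+(\mathrm{Im}\,v^z)^2\big]^{1/2}. \tag{4}
$$

*The operator $e^{-\beta\mathcal H}$ is LY, and so is $1+s\sigma^y$ for $\mathrm{Re}\,s>0$.*

*Proof.* Let $\psi(u)=e^{u\,v\cdot\sigma}(|+\rangle+z|-\rangle)$. By Eq. (4),

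$$
\frac{d}{du}\langle\psi|\sigma^y|\psi\rangle=\big\langle\psi\big|\,2\,\mathrm{Re}\,v^y+\mathrm i\,[\sigma^y,\mathrm{Im}\,v\cdot\sigma]\,\big|\psi\big\rangle\ge0 .
$$

Hence the $+$ component of $\psi(1)$ exceeds the $-$ component in modulus, which proves the first claim. The last claim follows from $|1-s|<|1+s|$.

The bond operator in Eq. (1) is a convex combination of its values at $\Delta=\pm1$. These are $2\Pi-1$ and $2\Pi'-1$, where $\Pi$ exchanges the two spins and $\Pi'$ is its partial transpose. Since $\Pi^2=1$ and $\Pi'^2=2\Pi'$, their Boltzmann factors are multiples of $1+u\Pi$ and $1+u\Pi'$ with $u\ge0$. The polynomial of $1+u\Pi$ is

$$
(1+z_1w_2)(1+z_2w_2)\,[\mu(z_1)+u\mu(z_2)],\qquad \mu(z)=\frac{1+zw_1}{1+zw_2}.
$$

The image of the unit disc under $\mu$ is a disc or a point, and it does not contain $0$. By convexity the bracket is nonzero. For $\Pi'$, interchange $z_2$ and $w_2$. The real fields $H_i\sigma_i^z$ satisfy Eq. (4), so the Trotter formula and (F1) complete the proof. ∎

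Write $\sigma_F^y=\prod_{j\in F}\sigma_j^y$, and let $\nu_j$ denote any of the four operators $\sigma_j^y\pm\mathrm i\sigma_j^x$, $\sigma_j^y\pm\mathrm i\sigma_j^z$. Part (b) of the next lemma is a Griffiths inequality of the kind given in [11].

**Lemma 2.** *Let $B$ be a tensor product of one-site LY operators.*

*(a) If $B$ acts trivially on $j$ and $\langle B\rangle\neq0$, then $\mathrm{Re}\,[\langle B\nu_j\rangle/\langle B\rangle]\ge0$.*

*(b) If $B$ is positive definite and acts trivially on $F$, then $\langle B\sigma_F^y\rangle\ge0$.*

*Proof.* (a) Since $\nu_j^2=0$, we have $1+s\nu_j=e^{s\nu_j}$, which is LY for $\mathrm{Re}\,s\ge0$ by Eq. (4). By (F1) and (F2), $\langle B\rangle+s\langle B\nu_j\rangle$ has no zero with $\mathrm{Re}\,s>0$. This is the claim.

(b) The real polynomial $\langle B\prod_{j\in F}(1+s\sigma_j^y)\rangle$ is positive at $s=0$ and, by (F2), has no zero with $s>0$. Its coefficient of $s^{|F|}$ is therefore nonnegative. ∎

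We now come to the central estimate. Let $0<c\le1$ and $U\subset\Lambda$, and take real vectors $v_j$ with $v_j^y\ge c|v_j|$. For $t\ge0$ define the tilted state

$$
\omega_t=\frac{P(t)^{1/2}\rho\,P(t)^{1/2}}{\langle P(t)\rangle},\qquad P(t)=\exp\Big(t\sum_{j\in U}v_j\cdot\sigma_j\Big). \tag{5}
$$

If $A$ acts outside $U$, then $\omega_t(A)=\langle P(t)A\rangle/\langle P(t)\rangle$.

**Lemma 3.** *Let $X$ be disjoint from $U$, with $|X|\le\kappa$, and let $Y_X=\sum_{F\subset X,\ |F|\ \mathrm{odd}}\sigma_F^y$. For every operator $A$ on $X$ and every $t>0$,*

$$
\Big|\frac{d}{dt}\omega_t(A)\Big|\le\frac{C_\kappa\|A\|}{c\,t}\,\omega_t(Y_X), \tag{6}
$$

*where $C_\kappa$ depends only on $\kappa$, and in particular not on $U$.*

*Proof.* Consider a Pauli string $\Sigma=\sigma_F^y\prod_{j\in F'}\sigma_j^{a_j}$ on $X$, with $F\cap F'=\emptyset$ and $a_j\in\{x,z\}$. By Lemma 2(b) and a limit, the numbers $\omega_t\big(\sigma_F^y\prod_{j\in F'}(1\pm\sigma_j^{a_j})\big)$ are nonnegative for all choices of signs. Their average is $\omega_t(\sigma_F^y)$, and their average weighted with the product of the signs is $\omega_t(\Sigma)$. Thus $|\omega_t(\Sigma)|\le\omega_t(\sigma_F^y)$.

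Call an operator *real* if its matrix in the $\sigma^z$ basis is real. Its Pauli coefficients are then real for even $|F|$ and imaginary for odd $|F|$. Hence

$$
|\mathrm{Im}\,\omega_t(B)|\le4^\kappa\|B\|\,\omega_t(Y_X)\qquad\text{for real }B\text{ on }X. \tag{7}
$$

Number the sites of $X$ and put $\eta=1/(8\kappa)$. The products $B_1\cdots B_{|X|}$ with $B_j=1$ or $B_j=1+\mathrm i\eta\nu_j$ span all operators on $X$, so it suffices to prove Eq. (6) for them. Each $B_j$ is real and LY. Each partial product $B_{<j}=B_1\cdots B_{j-1}$ satisfies $\|B_{<j}-1\|\le e^{1/4}-1<1/2$. We have

$$
\omega_t(B_1\cdots B_{|X|})=\prod_{j:\,B_j\ne1}\big(1+\mathrm i\eta f_j(t)\big),\qquad f_j(t)=\frac{\langle P(t)B_{<j}\nu_j\rangle}{\langle P(t)B_{<j}\rangle}. \tag{8}
$$

For complex $t'$ in the disc $|t'-t|<ct/2$, the vectors $t'v_j$ satisfy Eq. (4). The denominator of $f_j$ is entire and nonzero at the origin, so by (F2) it has no zero in this disc. By Lemma 2(a), $f_j$ has nonnegative real part there. The Schwarz lemma then gives

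$$
|f_j'(t)|\le\frac{4}{ct}\,\mathrm{Re}f_j(t).
$$

At real $t$ we have $\mathrm if_j=\omega_t(B_{<j}\,\mathrm i\nu_j)/\omega_t(B_{<j})$, and both operators in this ratio are real. The numerator has modulus at most $3$ and the denominator at least $1/2$. Therefore $|f_j|\le6$, and Eq. (7) yields

$$\mathrm{Re}f_j=\mathrm{Im}(\mathrm if_j)\le C_\kappa\,\omega_t(Y_X).$$

Differentiating Eq. (8) proves the lemma. ∎

Lemmas 1–3 hold on any finite graph. The film geometry enters through the next estimate, which adapts the complex rotation method of McBryan and Spencer [14] and Koma and Tasaki [15]. Call a local sum *odd* if each term changes sign under the rotation of all spins by $\pi$ about the $z$ axis. An odd sum has $\langle W\rangle=0$.

**Lemma 4.** *If $W$ is an odd local sum, then $\Psi(\lambda W)\le Cn|\lambda|^{1+\gamma/4}$, with $C$ independent of the fields.*

*Proof.* By symmetry and the bound $\Psi(\lambda W)\le2n|\lambda|$, we may assume $0<\lambda\le(R+1)^{-2}$. Put $\ell=\lambda^{-1/2}$ and $K=-\beta\mathcal H+\lambda W$. Fix a site $i$, let $d_j$ be the in-plane sup distance from $i$ to $j$, and set

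$$
\varphi_j=\gamma\max\Big\{0,\ \ln\frac{\ell}{\max(d_j,R+1)}\Big\}.
$$

Decompose $A_i=\sum_qA^{(q)}$, where $[\frac12\sum_j\sigma_j^z,A^{(q)}]=qA^{(q)}$. Only odd $q$ with $|q|\le\kappa$ occur, and $\|A^{(q)}\|\le1$. Let $G=\exp(-\frac12\mathrm{sgn}(q)\sum_j\varphi_j\sigma_j^z)$. Since $\varphi$ is constant on $X_i$, we have $GA^{(q)}G^{-1}=e^{-|q|\varphi_i}A^{(q)}$.

Every matrix $B$ satisfies $\|e^B\|_1\le\mathrm{Tr}\,e^{(B+B^\dagger)/2}$ [16]. Conjugating by $G$ inside the trace therefore gives

$$
|\mathrm{Tr}\,A^{(q)}e^K|\le C\ell^{-\gamma}\,e^{\|K'-K\|}\,\mathrm{Tr}\,e^K, \tag{9}
$$

where $K'$ is the Hermitian part of $GKG^{-1}$.

In $K'$, the transverse exchange on a bond is multiplied by the hyperbolic cosine of the change of $\varphi$ along it. The rest of $\mathcal H$ is unchanged. At most $4L(2k+1)$ bonds join the shells $d=k$ and $d=k+1$. Along them $\varphi$ changes by at most $\gamma/k$, and only if $1\le k\le\ell$. The exchange thus contributes to $\|K'-K\|$ at most

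$$
8\beta JL\sum_{1\le k\le\ell}(2k+1)\Big(\cosh\frac\gamma k-1\Big)\le8\beta JL\gamma^2\ln\ell+C\le\frac\gamma2\ln\ell+C .
$$

The terms $A_j$ with $d_j\ge\ell+R$ commute with $G$. For the others, use $\kappa\gamma\le1$ and $\max(d_k,R+1)\ge(d_j+1)/2$ for $k\in X_j$ to get

$$
\|GA_jG^{-1}\|\le\exp\sum_{k\in X_j}\varphi_k\le1+\frac{2\ell}{d_j+1}.
$$

Their total contribution is at most $C\lambda\ell^2=C$.

By Eq. (9), the expectation of $A_i$ in the state $e^K/\mathrm{Tr}\,e^K$ is at most $C\ell^{-\gamma/2}=C\lambda^{\gamma/4}$ in modulus. Summing over $i$ and integrating in $\lambda$ proves the lemma. ∎

## 4 Results and Discussion

Our main result removes the symmetry condition from Lemma 4.

**Theorem 1.** *For every Hamiltonian (1), every local sum $W$ and every real $\lambda$,*

$$
0\le\ln\mathrm{Tr}\,e^{-\beta\mathcal H+\lambda W}-\ln Z-\lambda\langle W\rangle\le C\,n\,|\lambda|^{1+\alpha}. \tag{10}
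$$

*Proof. Step 1: reduction to product operators.* Call $O=\exp(\sum_{j\in X}v_j\cdot\sigma_j)$ *admissible with axis* $e\in\{x,y\}$ if each $v_j$ is real and either $v_j=0$ or $v_j^e>0$. We claim that the admissible operators and $\pm1$ generate all Hermitian operators on $X$ as a convex cone.

Otherwise there is a traceless Hermitian $Q\ne0$ with $\mathrm{Tr}\,QO\ge0$ for all admissible $O$. Choose a Pauli string $\Sigma=\prod_{j\in F}\sigma_j^{a_j}$ of minimal support with $\mathrm{Tr}\,Q\Sigma\ne0$. Choose a site $k\in F$ and an axis $e\ne a_k$. Both operators

$$
(1\pm\sigma_k^{a_k})\prod_{j\in F\setminus\{k\}}(1+\sigma_j^{a_j})
$$

are limits of positive multiples of admissible operators with axis $e$. By minimality, their traces against $Q$ are $\pm\mathrm{Tr}\,Q\Sigma$. These cannot both be nonnegative, which proves the claim.

Apply the claim to every Pauli string on at most $\kappa$ sites and to its negative. This gives a finite list of admissible operators, depending only on $\kappa$, such that each $A_i$ is a constant plus a combination of them with coefficients in $[0,C]$.

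Now sort the terms by their place in the list and by the residue of $i$ modulo $2R+1$. Up to a constant, $W$ becomes a sum of boundedly many bounded positive multiples of operators

$$
V=\sum_ka_kO_k,\qquad 0\le a_k\le1,
$$

where the $O_k$ belong to the list, have a common axis, and act on disjoint sets $X_k$. Since $\Psi$ is convex and $-W$ is also a local sum, it suffices to prove

$$\Psi(\theta V)\le Cn\theta^{1+\alpha}\qquad\text{for }\theta>0 .$$

This is trivial for $\theta>1$. By rotation symmetry about $z$, we may take the axis to be $y$. As the list is finite, its vectors satisfy $|v_j|\le C$ and $v_j^y\ge c|v_j|$, with $c>0$ depending only on $\kappa$.

*Step 2: entropy of a tilt.* For a nonempty set $I$ of indices $k$, write $O_I=\prod_{k\in I}O_k$. This is the operator $P(1)$ of Eq. (5) with $U=\bigcup_{k\in I}X_k$. Let $0<t\le1$, $P=P(t)$ and $\tau=\rho^{1/2}P\rho^{1/2}/\langle P\rangle$.

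Since $\tau\le\|P\|\|P^{-1}\|\rho$, operator monotonicity of the logarithm gives $D(\tau\|\rho)\le Ct|I|$. The states $\tau$ and $\omega_t$ have the same spectrum, and $\tau(\mathcal H)=\omega_t(P^{-1/2}\mathcal HP^{1/2})$ because $\rho$ commutes with $\mathcal H$. Hence

$$
D(\omega_t\|\rho)=D(\tau\|\rho)+\beta\,\omega_t\big(\mathcal H-P^{-1/2}\mathcal HP^{1/2}\big)\le Ct|I| . \tag{11}
$$

For the last bound, note that at most $7|U|$ terms of $\beta\mathcal H$ meet $U$, and conjugation changes each by at most $Ct$ in norm.

*Step 3: effect of a tilt on the other blocks.* The operator $2^{-\kappa}\sum_{k\notin I}Y_{X_k}$ is an odd local sum. Put $s=t|I|/n\le1$, and apply Eq. (3) to $s^{4/5}$ times this sum. Lemma 4 and Eq. (11) give

$$
\sum_{k\notin I}\omega_t(Y_{X_k})\le Cn\big(s^{1/5}+s^{\gamma/5}\big)\le Cn\,(t|I|/n)^\alpha .
$$

Insert this in Lemma 3 and integrate over $0<t\le1$. The integral of $t^{\alpha-1}$ converges, so

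$$
\sum_{k\notin I}\Big|\frac{\langle O_IO_k\rangle}{\langle O_I\rangle}-\langle O_k\rangle\Big|\le Cn\Big(\frac{|I|}n\Big)^\alpha . \tag{12}
$$

This also holds trivially for empty $I$.

*Step 4: summation over tilts.* Define

$$
\Xi(\theta)=\Big\langle\prod_k(1+\theta a_kO_k)\Big\rangle=\sum_I\theta^{|I|}\langle O_I\rangle\prod_{k\in I}a_k .
$$

The terms are nonnegative, so after normalization they define an average $\mathbb E_\theta$ over the sets $I$. Differentiation gives

$$
(\ln\Xi)'=\mathbb E_\theta\sum_{k\notin I}a_k\frac{\langle O_IO_k\rangle}{\langle O_I\rangle},\qquad \mathbb E_\theta|I|=\theta(\ln\Xi)'\le Cn\theta .
$$

By Eq. (12) and Jensen's inequality, $(\ln\Xi)'\le\langle V\rangle+Cn\theta^\alpha$. The $O_k$ are positive and commute, and $e^x\le(1+x)e^{x^2/2}$ for $x\ge0$. The Golden–Thompson inequality therefore yields, for $\theta\le1$,

$$
\Psi(\theta V)\le\ln\langle e^{\theta V}\rangle-\theta\langle V\rangle\le\ln\Xi(\theta)+Cn\theta^2-\theta\langle V\rangle\le Cn\theta^{1+\alpha}.\qquad∎
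$$

Let us apply this to the film of Ref. [2] on $\Lambda_N=\{1,\dots,N\}^2\times\{1,\dots,L\}$. Add a uniform longitudinal field $b_k$ in layer $k$. Regard $p_N=n^{-1}\ln Z$ as a convex function of

$$g=\beta(J_1,J_2,H_0,b_1,\dots,b_L).$$

As $N\to\infty$, it converges almost surely to a nonrandom function $p(g)$ [6]. The magnetization of layer $k$ is $m_k=L\,\partial p/\partial(\beta b_k)$, and the energy per site is $-g\cdot\nabla p/\beta$.

**Corollary 1.** *On every bounded set of $g$ with $J_1,J_2\ge0$,*

$$
|\nabla p_N(g)-\nabla p_N(g')|\le C|g-g'|^\alpha \tag{13}
$$

*for all $N$ and all field configurations. Here $\alpha$ is given by Eq. (2), with $R=1$ and with $\beta J$ an upper bound for $\beta J_1,\beta J_2$ on the set. The limit $p$ is differentiable there and obeys the same bound. In particular there is no latent heat, and*

$$
|m_k|\le C\max_l|\beta b_l|^\alpha,\qquad k=1,\dots,L .
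$$

*Proof.* Theorem 1 gives, for all $u$,

$$0\le p_N(g+u)-p_N(g)-u\cdot\nabla p_N(g)\le C|u|^{1+\alpha}.$$

Bound $p_N(g'+u)$ from above by this inequality at $g$. Bound it from below by convexity, first at $g'$ and then at $g$. The result is

$$
u\cdot[\nabla p_N(g')-\nabla p_N(g)]\le C(|g'-g|+|u|)^{1+\alpha}.
$$

Maximizing over $|u|=|g'-g|$ proves Eq. (13).

The first inequality passes to $p$ and to any limit point of $\nabla p_N(g)$. Thus $p$ is differentiable and $\nabla p_N\to\nabla p$. Finally, rotating all spins by $\pi$ about $x$ reverses all fields. Since the field distribution is symmetric, $p$ is even in $(b_1,\dots,b_L)$, so every $m_k$ vanishes when all $b_l=0$. ∎

In Ref. [2] the critical lines are defined by the onset of nonzero $m_k$ at $b_l=0$, and the special point by the crossing of these lines. By Corollary 1 there is no such onset at $T>0$, for any $L$, $J_1/J_2$ or $H_0/J_2$. There is also no first order line, and hence no tricritical point. These features of the film are produced by the decoupling approximation.

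Next, let us consider boundary conditions. Couple $\Lambda_N$ to an arbitrary finite outer system by an interaction $V_\partial$ with $\beta\|V_\partial\|\le CN$. Let $\omega$ be the restriction to $\Lambda_N$ of the resulting Gibbs state. Alternatively, let $\omega$ be the restriction of any equilibrium (KMS) state of the infinite film. A subscript $X_i$ denotes a reduced density matrix.

**Corollary 2.** *For every Hamiltonian (1) on $\Lambda_N$, every such $\omega$ and every $R$,*

$$
\frac1n\sum_{i\in\Lambda_N}\|\omega_{X_i}-\rho_{X_i}\|_1\le CN^{-\alpha/2}. \tag{14}
$$

*For the bimodal film, any two measurable families of KMS states which are covariant under in-plane translations of the fields coincide almost surely. For periodic couplings and fields there is exactly one periodic KMS state.*

*Proof.* The relative entropy of the coupled state with respect to the decoupled one is at most $2\beta\|V_\partial\|$, and restriction does not increase it. Hence $D(\omega\|\rho)\le CN$. The same holds for a KMS state, by the Gibbs condition [17]: removing the bonds that leave $\Lambda_N$ turns it into the product of $\rho$ with an outer state.

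Choose $A_i=\mathrm{sgn}(\omega_{X_i}-\rho_{X_i})$. Then Eq. (3) and Theorem 1, with $\lambda=N^{-1/2}$, give Eq. (14).

For two covariant families, the disorder average of $\|\omega_{X_i}-\omega'_{X_i}\|_1$ depends only on the layer of $i$, except within distance $R$ of the sides of $\Lambda_N$. Letting $N\to\infty$ in Eq. (14) shows that it vanishes for every $R$. The same argument applies to two periodic states. A periodic KMS state exists by averaging over translations. ∎

The absolute value in Eq. (14) is taken site by site, as in the averaged uniqueness conjecture made in [7] for classical systems. Corollary 2 also has content without disorder. For $L=1$ it gives a unique translation invariant equilibrium state, at every $T>0$, for the spin-1/2 Heisenberg ferromagnet, the XY model and the Heisenberg antiferromagnet on the square lattice. The last is the case $\Delta=-1$ after a rotation of one sublattice.

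Now let us turn to statements which survive in the bulk and at $T=0$. Put $\mathbf M=\sum_j\sigma_j$ and $Z(\mathbf b)=\mathrm{Tr}\,e^{-\beta(\mathcal H-\mathbf b\cdot\mathbf M)}$. The first inequality below is in the spirit of Dunlop's bounds for classical rotators [13].

**Theorem 2.** *On any finite graph, for $J_{ij}\ge0$, $|\Delta|\le1$, arbitrary real $H_i$, $i\neq j$ and $b>0$,*

$$
|\langle\sigma_i^z\sigma_j^z\rangle-\langle\sigma_i^z\rangle\langle\sigma_j^z\rangle|\le\langle\sigma_i^y\sigma_j^y\rangle, \tag{15}
$$

$$
Z(b\hat z)\,Z(-b\hat z)\le Z(b\hat y)^2 . \tag{16}
$$

*Proof.* Apply Lemma 2(a) with $B=1+s(\sigma_i^y+\mathrm i\sigma_i^z)$, small $s\ge0$, and $\nu_j=\sigma_j^y\pm\mathrm i\sigma_j^z$. The real part in that lemma vanishes at $s=0$, so its derivative there is nonnegative. This is Eq. (15).

For Eq. (16), set

$$
v(w)=\beta b\Big(0,\frac{w-w^{-1}}{2\mathrm i},\frac{w+w^{-1}}2\Big),\qquad \Phi_m(w)=\mathrm{Tr}\big(e^{-\beta\mathcal H/m}e^{v(w)\cdot\mathbf M/m}\big)^m .
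$$

Since $v\cdot v=\beta^2b^2$, the operator $e^{v\cdot\sigma/m}$ is affine in $v$, so $\Phi_m$ is a Laurent polynomial. It is positive on $|w|=1$. For $\mathrm{Im}\,w>0$ the vector $v(w)$ satisfies Eq. (4), so $\Phi_m(w)\ne0$ there by (F2). Rotation by $\pi$ about $z$ gives $\Phi_m(1/w)=\Phi_m(w)$, which excludes zeros in the lower half plane.

Hence $\Phi_m(w)=a\,w^{-k}\prod_l(w-x_l)$ with real $x_l$, and

$$
\Phi_m(1)\Phi_m(-1)=|a|^2\prod_l|1-x_l^2|\le|a|^2\prod_l(1+x_l^2)=\Phi_m(\mathrm i)^2 .
$$

Letting $m\to\infty$ gives Eq. (16). ∎

Suppose the fields are independent, with any common symmetric distribution of finite variance. Averaging the logarithm of Eq. (16) gives $p(b\hat z)\le p(b\hat y)$, with equality at $b=0$. The right derivatives at $b=0$ give the spontaneous magnetizations, so

$$
m_{\rm longitudinal}\le m_{\rm transverse}. \tag{17}
$$

This holds in every dimension. It also holds at $T=0$, by dividing by $\beta$ and letting $\beta\to\infty$ before differentiating. Thus no phase of the bulk can be longitudinally magnetized unless an equally stable phase has at least as large a transverse magnetization. This agrees with the spin-flop picture of Aharony [18].

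For the film, Eq. (16), Lemma 4 with $R=0$ and convexity give a better exponent for the total magnetization:

$$
|m(b)|\le C|\beta b|^{\gamma_0/4},\qquad \gamma_0=\min\{1,\ k_BT/(16JL)\}.
$$

The proof of Lemma 4, with $\lambda=0$ and $\ell$ equal to the in-plane distance $d\ge1$ between $i$ and $j$, bounds the right side of Eq. (15) by $Cd^{-\gamma_0/2}$. So the truncated longitudinal correlations decay at least as a power in every sample. Neither constant depends on the strength of the random field.

The monotonicity condition of [6] could not have been used instead. For two isotropically coupled spins with $H_1\approx-H_2\ne0$, the ground state is unique and has

$$\langle\sigma_1^z\rangle=\frac{H_1-H_2}{\sqrt{4J^2+(H_1-H_2)^2}} .$$

This decreases when $H_2$ increases, and the same is true at low temperature.

Finally, the conditions $T>0$, $\Delta\le1$ and $L<\infty$ are all needed in Theorem 1. At zero field there is spontaneous magnetization at $T=0$, at low temperature in the plane for every $\Delta>1$ [19], and, according to a recent preprint [20], at low temperature in the isotropic bulk. The second example also shows that rotation symmetry about $z$ alone cannot imply the theorem.

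## 5 Conclusion

We have proved that the free energy of the random field Heisenberg film has Hölder continuous first derivatives at every positive temperature, with a bound that holds for each field configuration. The film has no spontaneous magnetization in any layer, no latent heat, no tricritical point and no coexistence of translation covariant phases. For this model at $T>0$, the result goes beyond the rounding theorem of [6] by covering the bimodal distribution, by treating all local observables, and by giving power law rates.

Some questions remain open. The exponent $\alpha$ is not expected to be optimal. In the bulk and at $T=0$ we have only Eq. (17), and we have not shown that the longitudinal magnetization vanishes there. Our results also allow a Berezinskii–Kosterlitz–Thouless transition of the transverse components, which has been predicted for planar Heisenberg magnets with anisotropic random fields [21].

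## References

[1] D. F. de Albuquerque and A. S. de Arruda, *Heisenberg model in a random field: phase diagram and tricritical behavior*, arXiv:cond-mat/0203388.

[2] Ü. Akıncı, *Random field distributed Heisenberg model on a thin film geometry*, arXiv:1310.2819.

[3] N. D. Mermin and H. Wagner, Phys. Rev. Lett. 17, 1133 (1966).

[4] Y. Imry and S.-k. Ma, Phys. Rev. Lett. 35, 1399 (1975).

[5] M. Aizenman and J. Wehr, Commun. Math. Phys. 130, 489 (1990).

[6] M. Aizenman, R. L. Greenblatt and J. L. Lebowitz, *Proof of rounding by quenched disorder of first order transitions in low-dimensional quantum systems*, arXiv:1104.3515.

[7] P. Dario, M. Harel and R. Peled, *Quantitative disorder effects in low-dimensional spin systems*, arXiv:2101.01711.

[8] J. Bricmont, J.-R. Fontaine and L. J. Landau, Commun. Math. Phys. 56, 281 (1977); A. Messager, S. Miracle-Solé and C.-E. Pfister, Commun. Math. Phys. 58, 19 (1978).

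[9] L. Heeney, M. Lis, K. Ryan and D. Ueltschi, *Geometric correlation inequalities for the quantum XY and dimer models*, arXiv:2612.37706.

[10] T. Asano, J. Phys. Soc. Jpn. 29, 350 (1970).

[11] B. Wong, S. Bravyi, D. Gosset and Y. Liu, *Lee-Yang tensors and Hamiltonian complexity*, arXiv:2602.03605.

[12] M. Suzuki and M. E. Fisher, J. Math. Phys. 12, 235 (1971).

[13] F. Dunlop, Commun. Math. Phys. 69, 81 (1979); J. Stat. Phys. 21, 561 (1979).

[14] O. A. McBryan and T. Spencer, Commun. Math. Phys. 53, 299 (1977).

[15] T. Koma and H. Tasaki, Phys. Rev. Lett. 68, 3248 (1992).

[16] R. Bhatia, *Matrix Analysis* (Springer, 1997), Sec. IX.3.

[17] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Sec. 6.2.

[18] A. Aharony, Phys. Rev. B 18, 3328 (1978).

[19] T. Kennedy, Commun. Math. Phys. 100, 447 (1985).

[20] OpenAI, *Spontaneous magnetization in the quantum Heisenberg ferromagnet*, preprint (2026), github.com/openai/math.

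[21] A. A. Berzin, A. I. Morosov and A. S. Sigov, *Long-range order induced by random fields in two-dimensional O(n) models, and the Imry-Ma state*, arXiv:1909.03264.
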